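\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theo]{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fb}{\overline{F}}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
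\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Witt kernels for curves of genus one]{Witt kernels for function fields
of curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth projective curve of genus one over a field $F$ of any
characteristic. We determine the quadratic forms over $F$ that become
hyperbolic over $F(C)$, with no assumption on the period or the index of $C$.
Their Witt classes are the sums of transfers of norm forms of quaternion
algebras attached to the closed points of $\Pic^2_{C/F}$. Generators of
dimension at most four times the index of $C$ suffice. As an application, we
show that the Witt kernel is generated by $2$-fold and $3$-fold Pfister forms
if the period of $C$ is not divisible by $4$, and that it need not be generated
by Pfister forms if the period is $4$.
\end{abstract}

\keywords{quadratic form, Witt group, Witt kernel, Pfister ideal, curve of
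genus one, vector bundle, quaternion algebra}

\subjclass[2020]{Primary 11E81; Secondary 11E04, 14H52, 14H60, 16K50}

\maketitle

\section{Introduction}

A basic problem about a variety $X$ over a field $F$ is to find the quadratic
forms over $F$ that become hyperbolic over the function field $F(X)$. Their
classes make up the Witt kernel $W_q(F(X)/F)$. For a conic, the answer is
classical: the kernel is generated by one quaternion norm form. Curves of genus
one are the next case. Their Brauer kernels are well understood, but as far as
we know, their Witt kernels have not been determined in general. In this paper
we determine them for every smooth curve of genus one over every field. Earlier
work is reviewed in \S\ref{known}.

Genus one differs from genus zero in several respects. The closed points of the
curve may all have large degree, so there is no fixed equation to compute with.
Usually the curve is not a double cover of the line, so the Cassels--Pfister
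theorem does not apply. And the kernel need not be generated by Pfister forms,
so other generators have to be found.

The generators come from the divisor classes of degree $2$, whatever the index
of the curve $C$ may be. A closed point $P$ of $D=\Pic^2_{C/F}$ defines a pencil
of divisors on $C$. This pencil is a conic over the residue field $F(P)$, so it
corresponds to a quaternion algebra $Q_P$, with norm form $n_P$. Theorem
\ref{main} says that $W_q(F(C)/F)$ is generated by the forms $\tau\circ n_P$,
where $\tau:F(P)\to F$ is a nonzero linear map. Theorem \ref{bounded} shows that
points of degree $\ind(D)$ and $2\ind(D)$ suffice.

We collect facts on Lagrangian subbundles in \S\ref{basic} and study the
algebras $Q_P$ in \S\ref{curves}. The two theorems are proved in \S\ref{kernel}.
In \S\ref{pfister} we apply them to the question whether the kernel is generated
by Pfister forms. Curves of higher genus are not treated.

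\section{Definitions and preliminary facts}\label{basic}

Our reference for quadratic forms is \cite{ekm}. The field $F$ is arbitrary, and
$\Fb$ is an algebraic closure. A quadratic form $q$ on a finite-dimensional space
$V$ is called nonsingular if its polar form $b(v,w)=q(v+w)-q(v)-q(w)$ is
nondegenerate. A subspace is totally isotropic if $q$ vanishes on it. We write
$W_qF$ for the Witt group of nonsingular forms of even dimension, and $W_q(E/F)$
for the kernel of $W_qF\to W_qE$. Both are modules over the Witt ring $WF$ of
symmetric bilinear forms. If $K/F$ is finite, $\tau:K\to F$ is a nonzero
$F$-linear map and $q$ is nonsingular over $K$, then the transfer $\tau\circ q$
is nonsingular over $F$.

All curves are smooth, projective and geometrically connected. The index
$\ind(C)$ of a curve $C$ is the greatest common divisor of the degrees of its
closed points. Its period is the least $m>0$ such that $\Pic^m_{C/F}$ has a
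rational point. We write $V_C$ for the trivial bundle $V\otimes_F\cO_C$.

Let $(V,q)$ be nonsingular of dimension $2r$. A \emph{Lagrangian} for $q$ is a
subbundle $\cL\subset V_C$ of rank $r$ on which $q$ vanishes. Every subspace of
$V\otimes F(C)$ is the generic fibre of a subbundle. Hence a Lagrangian exists if
and only if $q_{F(C)}$ is hyperbolic. The polar form identifies $\cE=V_C/\cL$ with
$\cL^\vee$. We call
$$d(\cL)=\deg\cE=-\deg\cL$$
the \emph{height} of $\cL$. It is nonnegative because $\cE$ is generated by its
sections.

\begin{lemma}\label{reduce}
Let $\cL$ be a Lagrangian for $(V,q)$ and let $U\subset V$ be totally isotropic.
Let $\cF$ be the image of $U_C$ in $V_C/\cL$. Then the form induced on $U^\perp/U$
is Witt equivalent to $q$ and has a Lagrangian of height at most
$d(\cL)-2\deg\cF$.
\end{lemma}

\begin{proof}
The Witt equivalence is standard. So is the fact that the image $\cL'$ of
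$\cL\cap U^\perp_C$ in $(U^\perp/U)_C$ is totally isotropic of half rank. Let
$\cF'$ be the saturation of $\cF$ in $\cE=V_C/\cL$. Then
$\cL\cap U_C^\perp\cong(\cE/\cF')^\vee$, while $\cL\cap U_C$ is the kernel of
$U_C\to\cF$. Therefore
$$\deg\cL'=-d(\cL)+\deg\cF'+\deg\cF\geq -d(\cL)+2\deg\cF\ .$$
The saturation of $\cL'$ is the required Lagrangian.
\end{proof}

The next lemma enlarges the form without changing the height. The construction
is an Eichler transformation, applied locally on the curve.

\begin{lemma}\label{enlarge}
Let $\cL$ be a Lagrangian for $(V,q)$ with $H^0(\cL)=0$, and put $\cE=V_C/\cL$.
Suppose that the injection $V\to H^0(\cE)$ is not surjective. Then the orthogonal
sum of $q$ and a hyperbolic plane has a Lagrangian $\cL'$ with $H^0(\cL')=0$ and
$d(\cL')=d(\cL)$.
\end{lemma}

\begin{proof}
Write the new form as $q(v)+\alpha\beta$ on $V\oplus F\oplus F$. Choose
$s\in H^0(\cE)\setminus V$. On an open set where $s$ lifts to a section $w$ of
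$V_C$, put
$$\cL'=\bigl\{\,(v+\beta w,\ -b(v,w)-\beta q(w),\ \beta)\ \big|\
v\in\cL,\ \beta\in\cO_C\,\bigr\}\ .$$
This is a subbundle of rank $\rk\cL+1$. The form vanishes on it, since
$q(v+\beta w)=\beta b(v,w)+\beta^2q(w)$. If $l$ is a local section of $\cL$, then
replacing $(v,w)$ by $(v-\beta l,w+l)$ does not change the displayed triple. So
$\cL'$ is independent of the lift and is defined on all of $C$. The last
coordinate gives an exact sequence $0\to\cL\to\cL'\to\cO_C\to0$. Hence
$d(\cL')=d(\cL)$.

A global section of $\cL'$ is a constant vector $(u,\alpha,\beta)$, and
$u=\beta s$ in $H^0(\cE)$. As $s\notin V$, we get $\beta=0$. The section then
comes from $H^0(\cL)=0$.
\end{proof}

\section{Curves of genus one and their quaternion algebras}\label{curves}

From now on $C$ is a curve of genus one over $F$. We put $D=\Pic^2_{C/F}$, which
is again a curve of genus one.

\subsection{Vector bundles}
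The slope of a nonzero bundle is its degree divided by its rank. We use the
following standard facts.
\begin{enumerate}
\item[(B1)] Semistability is preserved by field extensions. Kernels and images of
maps between semistable bundles of the same slope are zero or semistable of that
slope.
\item[(B2)] For every bundle $\cF$ on $C$ one has $\chi(\cF)=\deg\cF$, and
$H^1(\cF)$ is dual to $H^0(\cF^\vee)$. In particular, a semistable bundle of slope
greater than $1$ has $H^1=0$ and is generated by its sections.
\item[(B3)] (Atiyah \cite{at}.) Over an algebraically closed field, a semistable
bundle on $C$ of integral slope $m$ is an iterated extension of line bundles of
degree $m$.
\end{enumerate}

For a bundle $\cF$ generated by its sections, put
$$\cM_\cF=\ker\bigl(H^0(\cF)_C\to\cF\bigr)\ .$$
A linear form on $H^0(\cF)$ that vanishes on $\cM_\cF$ is a section of $\cF^\vee$.
So if $\cF$ is semistable of positive slope, the geometric fibres of $\cM_\cF$
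span $H^0(\cF)\otimes\Fb$.

We call a quadratic form on $H^0(\cF)$, possibly singular, \emph{admissible} if it
vanishes on $\cM_\cF$. Its polar form then induces a map
$$\theta:\cM_\cF\to\cF^\vee\ .$$
Admissible forms pull back to admissible forms along maps of bundles. The
following lemma is a variant of Butler's theorem on the semistability of
$\cM_\cF$ \cite{bu}.

\begin{lemma}\label{steep}
If $\cF$ is semistable of slope $\mu>2$, then every admissible form on $H^0(\cF)$
is zero.
\end{lemma}

\begin{proof}
Put $U=H^0(\cF)$ and $\cM=\cM_\cF$, and consider the sequence
$$0\to\cF^\vee\to U^*_C\to\cM^\vee\to0\ .$$
We have $H^0(\cF^\vee)=0$. The map $H^1(\cF^\vee)\to H^1(U^*_C)$ is bijective, being
dual to $U\to H^0(\cF)$. Hence $H^0(\cM^\vee)=U^*$.

Let $q$ be admissible and suppose that $\theta\neq0$. The image $\cF_1$ of the dual
map $\cF\to\cM^\vee$ is a nonzero quotient of $\cF$. So it has slope $\mu_1>2$, is
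generated by its sections, and has $H^1=0$. Since $H^0(\cF_1)\subset U^*$, the
bundle $\cM_{\cF_1}$ embeds in $\cF^\vee$. By (B2) it is nonzero of slope
$-\mu_1/(\mu_1-1)>-2$. This is impossible, as $\cF^\vee$ is semistable of slope
$-\mu<-2$.

Thus $\theta=0$. The geometric fibres of $\cM$ are then totally isotropic and
orthogonal to $U\otimes\Fb$. They span this space, so $q=0$.
\end{proof}

\subsection{The algebras $Q_P$}
\'Etale locally on $D$ there is a universal line bundle $\cP$ on $C\times D$. Let
$\cH$ be its direct image on $D$, which has rank $2$. The bundle
$\cG=\cP\otimes\cH^\vee$ does not depend on the choice of $\cP$, up to canonical
isomorphism. So it descends to $C\times D$. Its direct image on $D$ is a sheaf
$\cA$ of Azumaya algebras of degree $2$, \'etale locally equal to
$\cH\otimes\cH^\vee$.

Let $P\in D$ be a closed point and $K=F(P)$. We write $Q_P$ for the fibre of $\cA$
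at $P$ and $n_P$ for its reduced norm. The conic of $Q_P$ parametrizes the
effective divisors in the class $P$.

Let $\cG_P$ be the direct image of $\cG|_{C\times P}$ under $C_K\to C$, so that
$H^0(\cG_P)=Q_P$. Over $\Fb$ it is an iterated extension of line bundles of degree
$2$. So it is semistable of slope $2$. The bundle $\cM_{\cG_P}$ consists of the
endomorphisms of $\cH$ with image in the line bundle $\ker(\cH\to\cP)$. These have
determinant zero. It follows that $\tau\circ n_P$ is admissible for every
$F$-linear map $\tau:K\to F$. If $\tau\neq0$, then $\cM_{\cG_P}$ is a Lagrangian for
this form, of height $4\deg P$. In particular
\begin{equation}\label{inkernel}
\tau\circ n_P\in W_q(F(C)/F)\ .
\end{equation}

\subsection{Admissible forms on $Q_P$}
We show that there are no further admissible forms. The extension $K/F$ may be
inseparable, so we have to allow nonreduced subschemes of $D$.

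\begin{lemma}\label{rigid}
Assume that $F$ is algebraically closed, and let $\Spec R\subset D$ be a finite
closed subscheme. Let $\cF$ be the direct image on $C$ of the universal line bundle
$\cP_R$ on $C\times\Spec R$. Then every admissible form on $H^0(\cF)$ is zero.
\end{lemma}

\begin{proof}
The space $H=H^0(\cF)$ is a free $R$-module of rank $2$. The bundle $\cM=\cM_\cF$ is
the direct image of a line bundle isomorphic to $\cP_R^{-1}$. Let $q$ be admissible.

Decompose $R$ into local factors. For the factor at a class $\cN\in D(F)$, the
corresponding summands of $\cM$ and of $\cF^\vee$ are iterated extensions of copies
of $\cN^{-1}$. So $\theta$ respects the decomposition. As the fibres of each summand
of $\cM$ span the corresponding summand of $H$, the summands of $H$ are orthogonal.
We may therefore assume that $R=F[\eps]/(\eps^\ell)$, and we use induction on $\ell$.

If $\ell=1$, then $q$ is a binary form that vanishes on infinitely many lines, so
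$q=0$. Let $\ell\geq2$. Since $\eps\cF\cong\cF/\eps^{\ell-1}\cF$, the induction
hypothesis shows that $q$ vanishes on $\eps H$.

For $0\leq j\leq\ell-2$, the bundle $\eps^j\cM/\eps^{j+2}\cM$ is an extension of
$\cN^{-1}$ by itself. Up to sign, its class in $H^1(\cO_C)$ is the tangent vector
given by $\Spec R/(\eps^2)\subset D$. So the extension does not split. Consider a
line bundle of degree $-2$ in $\cM$, and let $j$ be maximal such that it lies in
$\eps^j\cM$. It maps isomorphically onto $\eps^j\cM/\eps^{j+1}\cM$, which forces
$j=\ell-1$. Thus $\eps^{\ell-1}\cM$ is the only line bundle of degree $-2$ in $\cM$.

Suppose that $\theta$ is not injective. By (B1) and (B3), its kernel contains
$\eps^{\ell-1}\cM$. Then $\eps^{\ell-1}H$ is orthogonal to $H$, and $q$ vanishes on
it. So $q$ comes from an admissible form on $H/\eps^{\ell-1}H$, and $q=0$ by
induction.

Suppose that $\theta$ is injective. Comparing ranks and degrees, we see that it is an
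isomorphism. The map $H_C\to H^*_C$ given by the polar form induces $\theta$ on $\cM$
and the dual of $\theta$ on $\cF$. So $q$ is nonsingular. The totally isotropic space
$\eps H$ has dimension $2\ell-2$, and $\dim H=2\ell$. Hence $\ell=2$, and $q$ is
isometric to the determinant on $F^2\otimes F^2$. The totally isotropic planes of this
form lie in two disjoint families, namely $l\otimes F^2$ and $F^2\otimes l$ for lines
$l\subset F^2$. Therefore $\cM$ is a direct sum of two isomorphic line bundles. They
have degree $-2$, which contradicts the uniqueness shown above.
\end{proof}

\begin{prop}\label{admissible}
Let $P\in D$ be a closed point. Every admissible form on $H^0(\cG_P)=Q_P$ equals
$\tau\circ n_P$ for some $F$-linear map $\tau:F(P)\to F$.
\end{prop}

\begin{proof}
The claim is that a given form lies in the image of the linear map
$\tau\mapsto\tau\circ n_P$. So we may extend scalars to $\Fb$. Put
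$R=F(P)\otimes_F\Fb$, and let $\cF$ and $H\cong R^2$ be as in Lemma \ref{rigid}. Then
$\cG_P$ becomes $\cF\otimes_RH^\vee$, and $Q_P$ becomes $H\otimes_RH^\vee=M_2(R)$.

Let $q$ be admissible. Each $\lambda\in H^\vee$ gives a map
$\cF\to\cF\otimes_RH^\vee$, and the pullback of $q$ along it is zero by Lemma
\ref{rigid}. So $q$ vanishes on every matrix that is the product of a column and a
row. In particular it vanishes on matrices with a zero row or a zero column. It
follows that
$$q\begin{pmatrix}x&y\\ z&w\end{pmatrix}=\beta_1(x,w)+\beta_2(y,z)$$
with $\Fb$-bilinear forms $\beta_1,\beta_2$ on $R$. Put $\tau(w)=\beta_1(1,w)$. The
form $q$ also vanishes on
$$\begin{pmatrix}1&y\\ z&yz\end{pmatrix}\quad\text{and}\quad
\begin{pmatrix}x&1\\ xw&w\end{pmatrix}\ .$$
The first matrix gives $\beta_2(y,z)=-\tau(yz)$. The second then gives
$\beta_1(x,w)=\tau(xw)$. Hence $q=\tau\circ\det$.
\end{proof}

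\section{Earlier results on kernels for curves}\label{known}

If a curve has odd index, its Witt kernel is zero by specialization and Springer's
theorem. In genus zero one has the following classical result.

\begin{theo}{\rm (See \cite[\S23]{ekm}.)}
Let $X$ be the conic of a quaternion algebra over $F$ with norm form $n$. Then
$W_q(F(X)/F)=WF\otimes n$.
\end{theo}

A submodule of $W_qF$ generated by Pfister forms is called a Pfister ideal. Elman,
Lam and Wadsworth \cite{elw} studied which Witt kernels have this property. Lam, Leep
and Tignol \cite{llt} showed that it fails for the Severi--Brauer variety of a
biquaternion division algebra. Witt kernels of curves, in particular of hyperelliptic
curves, were investigated by Shick \cite{sh}. Arason, Elman and Jacob \cite{aej}
studied the Witt ring of an elliptic curve by means of vector bundles. Such a curve
has a rational point, so its Witt kernel is zero.

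The Brauer kernel of a curve of genus one is described by Ciperiani and Krashen
\cite{ck}. For curves $y^2=f(x)$ with $f$ of degree $4$, in characteristic not $2$,
Haile and Han \cite{hh} obtain it from the Clifford algebra of $f$. For these curves,
Tignol's Cassels--Pfister theorem \cite{ti} reduces the Witt kernel to modules over
the same algebra. This case is close to that of a quartic field extension, whose Witt
kernel was computed by Sivatski \cite{si}. We believe that Sivatski has also treated
the curves $y^2=f(x)$, and we claim no novelty for that special case of Theorem
\ref{period}. None of the results of this section is used in the proofs below.

\section{Witt kernels of curves of genus one}\label{kernel}

\begin{theo}\label{main}
Let $C$ be a curve of genus one over a field $F$. A nonsingular quadratic form over
$F$ becomes hyperbolic over $F(C)$ if and only if it is Witt equivalent to a sum
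$$\tau_1\circ n_{P_1}\perp\ldots\perp\tau_m\circ n_{P_m}\qquad(m\geq0),$$
where the $P_j$ are closed points of $D=\Pic^2_{C/F}$ and the $\tau_j:F(P_j)\to F$ are
nonzero $F$-linear maps.
\end{theo}

\begin{proof}
Such sums lie in the kernel by \eqref{inkernel}. Conversely, let $(V,q)$ have a
Lagrangian $\cL$ of height $d$. We use induction on $d$.

We first change $q$ within its Witt class, keeping $d$ fixed. If $U=H^0(\cL)\neq0$,
then $U$ is totally isotropic and $U_C\subset\cL\subset U^\perp_C$. We replace
$(V,\cL)$ by $(U^\perp/U,\cL/U_C)$. After finitely many such steps, $H^0(\cL)=0$. Put
$\cE=V_C/\cL\cong\cL^\vee$. By (B2) we have $H^1(\cE)=0$, so $V$ is a subspace of the
$d$-dimensional space $H^0(\cE)$. As long as $\dim V<d$, Lemma \ref{enlarge} lets us
increase $\dim V$ while keeping these properties. We may thus assume that
$$V=H^0(\cE)\ .$$
If $d=0$, then $V=0$ and we are done. Otherwise $\cE$ has slope $2$, we have
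$\cL=\cM_\cE$, and $q$ is admissible.

\medskip

Case 1: $\cE$ is not semistable. Its maximal destabilizing subbundle $\cF$ is
semistable of slope greater than $2$. By Lemma \ref{steep}, the subspace
$U=H^0(\cF)\subset V$ is totally isotropic. It generates $\cF$, which has positive
degree. Lemma \ref{reduce} gives a Witt equivalent form with a Lagrangian of smaller
height, and the induction hypothesis applies.

\medskip

Case 2: $\cE$ is semistable. By (B1) and (B3), the bundle $\cE_{\Fb}$ contains a line
bundle $\cN$ of degree $2$. Let $P\in D$ be the closed point below the class of $\cN$.
Then $\cN$ is a quotient of $(\cG_P)_{\Fb}$. So there is a nonzero map
$u:\cG_P\to\cE$ over $\Fb$, and hence also over $F$. Let $U\subset V$ be the image of
the induced map $Q_P\to V$. By Proposition \ref{admissible}, the pullback of $q$ to
$Q_P$ is $\tau\circ n_P$ for some $\tau$.

If $\tau=0$, then $U$ is totally isotropic. It generates the image of $u$, which has
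slope $2$. Again we conclude by Lemma \ref{reduce} and induction.

If $\tau\neq0$, then $\tau\circ n_P$ is nonsingular. So $Q_P\to U$ is an isometry and
$V=U\perp U^\perp$. The image $\cL_1$ of $\cM_{\cG_P}$ is a Lagrangian for $q|_U$
contained in $\cL$. Hence
$$\cL_1\subset\cL\subset\cL_1^\perp=\cL_1\oplus U^\perp_C\ .$$
Therefore $\cL=\cL_1\oplus\cL_2$, where $\cL_2$ is a Lagrangian for $q|_{U^\perp}$ of
height $d-4\deg P$. The induction hypothesis applies to $q|_{U^\perp}$, and
$q\cong\tau\circ n_P\perp q|_{U^\perp}$.
\end{proof}

To bound the degrees of the points, we need relations among the generators. For a
closed point $P\in D$, let $\Res_P$ be the $F$-valued residue on rational
differentials of $D$ \cite{ta}. The residues of a differential sum to zero. If $\eta$
has a simple pole at $P$, then $z\mapsto\Res_P(z\eta)$ is a nonzero linear map
$F(P)\to F$. The next lemma is the residue theorem of Geyer, Harder, Knebusch and
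Scharlau \cite{ghks} for the norm form of $\cA$. We include a proof that also covers
characteristic $2$.

\begin{lemma}\label{reciprocity}
Let $\eta\neq0$ be a rational differential on $D$, and let $Z$ be the set of closed
points where $\eta$ has odd order. Then there are nonzero linear maps
$\tau_P:F(P)\to F$ with
$$\sum_{P\in Z}\tau_P\circ n_P=0\in W_qF\ ,$$
and such that $\tau_P(z)=\Res_P(z\eta)$ whenever $P$ is a simple pole of $\eta$.
\end{lemma}

\begin{proof}
View $Z$ as a reduced divisor and write $\dv(\eta)+Z=2B$. On $\cW=\cA(B)$, the map
$a\mapsto\Nrd(a)\eta$ is a nonsingular quadratic form with values in $\Omega^1_D(Z)$.
Hence $\cW^\vee\otimes\Omega^1_D\cong\cW(-Z)$.

On $T=H^0(\cW/\cW(-Z))$ consider the quadratic form
$a\mapsto\sum_{P\in Z}\Res_P(\Nrd(a)\eta)$. If $g_P$ is a local generator of
$\cO_D(B)$ at $P$, this form is the orthogonal sum of the forms $\tau_P\circ n_P$ with
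$\tau_P(z)=\Res_P(zg_P^2\eta)$. At a simple pole we take $g_P=1$.

The image of $H^0(\cW)$ in $T$ is totally isotropic, because residues sum to zero. By
Serre duality and Riemann--Roch, its dimension is
$$h^0(\cW)-h^0(\cW(-Z))=\chi(\cW)=4\deg B=2\deg Z=\tfrac12\dim T\ .$$
Here we used that $\deg\cA=0$, as $\cA$ is self-dual. So $T$ is hyperbolic.
\end{proof}

The reduction of degrees follows the method of Milnor \cite{mi} and Bass--Tate
\cite{bt} for the projective line. For a divisor $B$ on $D$ we write
$L(B)=H^0(\cO_D(B))$. This space has dimension $\deg B$ if $\deg B>0$.

\begin{theo}\label{bounded}
Let $i=\ind(D)$. The group $W_q(F(C)/F)$ is generated by the forms $\tau\circ n_P$
with $\deg P\in\{i,2i\}$. In particular, it is generated by forms of dimension at most
$4\ind(C)$.
\end{theo}

\begin{proof}
By Riemann--Roch, $D$ has an effective divisor of degree $i$, which must be a closed
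point $P_0$. Let $\omega$ be a nonzero regular differential on $D$. Consider a
generator $\tau\circ n_P$ with $\deg P=ki$ and $k\geq3$. We express it in terms of
points of smaller degree.

Choose $0\neq s\in L((k+1)P_0-P)$. Then $\dv(s)=P+P_1-(k+1)P_0$ with $P_1$ effective of
degree $i$. So $\omega/s$ has a simple pole at $P$, and there is $c\in F(P)^*$ with
$$\tau(z)=\Res_P(zc\,\omega/s)\quad\text{for all }z\in F(P)\ .$$
Evaluation at $P$ embeds $L(2P_0)$ and $L((k-1)P_0)$ in $F(P)$, because both divisors
have degree less than $ki$. The dimensions of these two spaces add up to $(k+1)i$.
Hence there are nonzero $u\in L(2P_0)$ and $w\in L((k-1)P_0)$ with $u(P)=c\,w(P)$.

The differential $\eta=u\omega/(ws)$ has a simple pole at $P$, with associated linear
map $\tau$. All its other zeros and poles have degree less than $ki$. Lemma
\ref{reciprocity} now gives the desired expression. The first claim follows from
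Theorem \ref{main} by induction on $k$.

Put $N=\ind(C)$. If $N$ is odd, the kernel is zero. If $N$ is even, then $F$ is
infinite. A general member of a complete linear system of degree $N$ on $C$ consists of
distinct geometric points $x_1,\ldots,x_N$. The classes of the divisors $2x_j$, and
those of the $x_j+x_l$ with $j<l$, give zero-cycles on $D$ of degrees $N$ and
$N(N-1)/2$. So $i$ divides $N/2$, and our generators have dimension at most
$8i\leq4N$.
\end{proof}

\section{An application to Pfister ideals}\label{pfister}

\begin{theo}\label{period}
Let $C$ be a curve of genus one over $F$ whose period is not divisible by $4$. Then
$W_q(F(C)/F)$ is generated as a $WF$-module by $2$-fold and $3$-fold quadratic Pfister
forms.
\end{theo}

\begin{proof}
Let $m$ be the odd part of the period. The map $C\to\Pic^m_{C/F}$ sending $x$ to the
class of $mx$ has odd degree $m^2$. By Springer's theorem, the two curves have the same
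Witt kernel. So we may assume that the period is $1$ or $2$. In period $1$ the kernel
is zero. Assume that the period is $2$. Then $F$ is infinite and $D$ has a rational
point $P_0$.

The line bundle $\det\cG_{P_0}$ has degree $4$. It embeds $C$ in $\PP^3_F$ as the base
locus of a pencil of geometrically integral quadrics. We recall a classical
construction. For $\cN\in D(\Fb)$, the lines spanned by the divisors in $|\cN|$ form a
ruling of a quadric $Y_\cN$ in the pencil. The class
$\iota(\cN)=\det\cG_{P_0}\otimes\cN^{-1}$ gives the same quadric. Choose a basis $1,x$
of $L(2P_0)$. Then $x:D\to\PP^1$ is the quotient by the involution $\iota$. So the
$F$-morphism $\cN\mapsto Y_\cN$ factors through $x$.

By Theorem \ref{bounded}, it suffices to treat the forms $\tau\circ n_P$ with
$\deg P\leq2$.

\medskip

Case 1: $\deg P=1$. Then $\tau\circ n_P$ is similar to the $2$-fold Pfister form $n_P$.

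\medskip

Case 2: $\deg P=2$ and $x(P)\in F$. The quadric $Y$ belonging to $P$ is then defined
over $F$. A general plane section of $Y$ is a smooth conic $X$ over $F$. Let $n$ be the
norm form of its quaternion algebra. Each line of the ruling meets the plane in one
point, and this identifies the conic of $Q_P$ with $X_{F(P)}$. Hence
$n_P\cong n_{F(P)}$ and
$$\tau\circ n_P\cong b_\tau\otimes n\ ,$$
where $b_\tau(z,z')=\tau(zz')$ is a nondegenerate binary bilinear form. If $b_\tau$ is
alternating, the product is hyperbolic. Otherwise $b_\tau$ can be diagonalized, and the
product is similar to a $3$-fold Pfister form.

\medskip

Case 3: $\deg P=2$ and $x(P)\notin F$. Choose $0\neq s\in L(3P_0-P)$, so that
$\dv(s)=P+P_1-3P_0$ with $P_1$ rational. Let $\omega$ be a nonzero regular differential
on $D$. Evaluation $L(2P_0)\to F(P)$ is bijective. So there is $u\in L(2P_0)$ such that
$u\omega/s$ has a simple pole at $P$ with associated linear map $\tau$. The zeros of $u$
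lie in a fibre of $x$ over a rational point. By Lemma \ref{reciprocity},
$\tau\circ n_P$ is Witt equivalent to a sum of forms covered by Cases 1 and 2.
\end{proof}

The assumption on the period cannot be dropped. To see this, we restrict the example of
Lam, Leep and Tignol \cite{llt} to a generic curve.

\begin{example}
Let $k$ be a field of characteristic $0$ with a biquaternion division algebra $A$, and
let $S$ be the Severi--Brauer variety of $A$. Since $A$ has exponent $2$, the bundle
$\cO(2)$ on $S_{\overline k}\cong\PP^3$ descends to $S$. Let $G$ be the Grassmannian of
pencils in $H^0(S,\cO(2))$, put $F=k(G)$, and let $C\subset S_F$ be the base locus of the
generic pencil. It is a curve of genus one whose period divides $4$. The total space of
the family of base loci is a Grassmann bundle over $S$. So $F(C)$ is purely
transcendental over $k(S)$.

The singular base loci form an irreducible hypersurface in $G$, and its general member is
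an integral nodal quartic. Thus the fibres over all points of codimension one of $G$ are
geometrically integral. It follows that a class in $\Br(F)$ split by $F(C)$ has trivial
residues on $G$. Since $G$ is rational, the class comes from $\Br(k)$. It is then split by
$k(S)$, so it is $0$ or $[A]$ by Amitsur's theorem \cite{am}.

The algebra $A_F$ has index $4$, so $F(C)$ splits no quaternion division algebra over $F$.
Also $F$ is algebraically closed in $F(C)$. Hence every anisotropic Pfister form in
$W_q(F(C)/F)$ is at least $3$-fold, and the ideal generated by these forms lies in $I^3F$.
But an Albert form of $A_F$ becomes hyperbolic over $F(C)$ and has Clifford invariant
$[A_F]\neq0$. So $W_q(F(C)/F)$ is not a Pfister ideal. By Theorem \ref{period}, the period
of $C$ is exactly $4$.
\end{example}

\begin{thebibliography}{99}

\bibitem{am} S.~A.~Amitsur, \emph{Generic splitting fields of central simple algebras},
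Ann. of Math. (2) \textbf{62} (1955), 8--43.

\bibitem{aej} J.~K.~Arason, R.~Elman, B.~Jacob, \emph{On the Witt ring of an elliptic
curve}, Proc. Sympos. Pure Math. \textbf{58}, Part 2, Amer. Math. Soc., 1995, 1--25.

\bibitem{at} M.~F.~Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London
Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem{bt} H.~Bass, J.~Tate, \emph{The Milnor ring of a global field}, Algebraic
$K$-theory II, Lecture Notes in Math. \textbf{342}, Springer, 1973, 349--446.

\bibitem{bu} D.~C.~Butler, \emph{Normal generation of vector bundles over a curve},
J. Differential Geom. \textbf{39} (1994), 1--34.

\bibitem{ck} M.~Ciperiani, D.~Krashen, \emph{Relative Brauer groups of genus $1$ curves},
Israel J. Math. \textbf{192} (2012), 921--949.

\bibitem{ekm} R.~Elman, N.~Karpenko, A.~Merkurjev, \emph{The algebraic and geometric
theory of quadratic forms}, Amer. Math. Soc. Colloq. Publ. \textbf{56}, 2008.

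\bibitem{elw} R.~Elman, T.~Y.~Lam, A.~R.~Wadsworth, \emph{Pfister ideals in Witt rings},
Math. Ann. \textbf{245} (1979), 219--245.

\bibitem{ghks} W.-D.~Geyer, G.~Harder, M.~Knebusch, W.~Scharlau, \emph{Ein Residuensatz
f\"ur symmetrische Bilinearformen}, Invent. Math. \textbf{11} (1970), 319--328.

\bibitem{hh} D.~Haile, I.~Han, \emph{On an algebra determined by a quartic curve of genus
one}, J. Algebra \textbf{313} (2007), 811--823.

\bibitem{llt} T.~Y.~Lam, D.~B.~Leep, J.-P.~Tignol, \emph{Biquaternion algebras and quartic
extensions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{77} (1993), 63--102.

\bibitem{mi} J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math.
\textbf{9} (1970), 318--344.

\bibitem{sh} J.~Shick, \emph{On Witt-kernels of function fields of curves}, Contemp. Math.
\textbf{155}, Amer. Math. Soc., 1994, 389--398.

\bibitem{si} A.~S.~Sivatski, \emph{The Witt ring kernel for a fourth degree field
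extension}, J. Pure Appl. Algebra \textbf{214} (2010), 61--70.

\bibitem{ta} J.~Tate, \emph{Residues of differentials on curves}, Ann. Sci. \'Ecole Norm.
Sup. (4) \textbf{1} (1968), 149--159.

\bibitem{ti} J.-P.~Tignol, \emph{A Cassels--Pfister theorem for involutions on central
simple algebras}, J. Algebra \textbf{181} (1996), 857--875.

\end{thebibliography}

\end{document}
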